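# Many-body mobility edges in one dimension: a classification by asymptotically solvable spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu, Li, and Das Sarma recently constructed a nearest-neighbor spin chain that passes from thermal to localized behavior as the temperature is raised. In this work, we determine all sets of inverse temperatures at which a bounded finite-range spin chain can be ergodic: they are exactly the countable intersections of open sets. Each is realized by an asymptotically solvable mixed-field Ising chain that is localized at every other temperature. More precisely, the long-time memory of a local observable is always upper semicontinuous in the inverse temperature, and every upper semicontinuous profile occurs up to a positive continuous factor. This gives conventional mobility edges, infinitely many edges, and arbitrary critical exponents. We also prove that the same phase diagram holds in the microcanonical ensemble of closed finite chains, with scars and inverted scars in every thermal energy window. The Liouvillian of the infinite chain is purely singular continuous away from its kernel.

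## I. Introduction

An isolated many-body system is normally expected to act as its own heat bath. The eigenstate thermalization hypothesis (ETH) [1] expresses this for individual energy levels, and many-body localization (MBL) is the best-known way for it to fail. The early theory of MBL predicted that both behaviors can occur in one system, with localized states at low energy density separated from thermal ones by a *many-body mobility edge* (MBME) [2].

Rigorous results mostly concern the localized side. Localization of the whole spectrum has been proved for strongly disordered chains under a level-statistics assumption [3–5], and without that assumption for chains with heavy-tailed weak bonds [5]. For the random XXZ chain there are results in fixed energy intervals, that is, at zero energy density [6]. Localization below a nonzero energy density has been proved in few-body models without geometric locality [7]. For generic short-range systems, a heuristic argument based on mobile hot bubbles suggests that there is no MBME at all [8].

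The closest earlier work is that of Tu, Li, and Das Sarma [9]. They build a mixed-field Ising chain by repeatedly coupling a block to its mirror image, a many-body version of a mechanism for single-particle singular continuous spectrum [10]. They find a finite-temperature transition in the fluctuations of eigenstate expectation values, together with scars and inverted scars. Their work leaves three questions. First, their mechanism gives at most one edge at positive temperature, and the localized phase is always the hotter one. Second, the passage from the canonical ensemble to a closed system is assumed. Third, the phases are defined through finite approximants, and a many-body counterpart of singular continuous spectrum is not formulated.

In this paper, we answer all three within the same class of Hamiltonians. We find one constraint that the phase diagram of every chain must obey, and we show that there is no other. We take from Ref. [9] the mirror hierarchy, its treatment by successive degenerate perturbation theory, and the observation that a resonance halves a variance. The new ingredient is a resonance that is switched on by one prescribed state of a short control block, which lets us program its temperature dependence.

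The iteration is in the spirit of the Anosov–Katok method [11], and the constraint comes from a semicontinuity argument of the kind used by Halmos and Simon [12]. Analogous realization theorems are known for equilibrium properties, such as the temperatures at which equilibrium states exist [13] and the pressure function [14]. Our theorems concern the dynamics of chains whose equilibrium state is always unique.

Sec. II states the results and explains the idea. Sec. III constructs the model, Sec. IV solves its infinite-volume dynamics, and Sec. V treats closed finite chains. We conclude in Sec. VI. Two technical lemmas are proved in the appendices.

## II. Idea behind the construction

### A. Memory and ergodicity

Consider a spin chain on $\mathbb Z$ with uniformly bounded interactions of finite range. We do not assume translation invariance. We use the following standard facts [15,16].

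- The Heisenberg evolution $O(t)$ exists as a norm limit of finite-volume evolutions.
- For every real $\beta$, the finite-volume Gibbs states converge to the unique Kubo–Martin–Schwinger (KMS) state $\omega_\beta$, which is the trace at $\beta=0$. Since limits of KMS states are KMS states, $\omega_\beta(A)$ is continuous in $\beta$ for each quasilocal $A$.
- The state $\omega_\beta$ is represented by a cyclic and separating vector $\Omega$. The *Liouvillian* $\mathcal L$ is defined by $e^{it\mathcal L}A\Omega=A(t)\Omega$.

Let $Q_\lambda$ be the projector onto $\ker(\mathcal L-\lambda)$. The *memory*, or Mazur weight [17], of a local Hermitian observable $O$ is

$$
M_\beta(O)=\lim_{T\to\infty}\frac1T\int_0^T\omega_\beta\big(O\,O(t)\big)\,dt-\omega_\beta(O)^2=\|Q_0O\Omega\|^2-\omega_\beta(O)^2. \tag{1}
$$

The chain is *ergodic* at $\beta$ if $\ker\mathcal L=\mathbb C\Omega$, or equivalently if every local observable has zero memory. This is the usual notion of return to equilibrium in time average [18].

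Recall that $f$ is *upper semicontinuous* if every set $\{f<c\}$ is open, and that a $G_\delta$ set is a countable intersection of open sets.

**Theorem 1.** *For every such chain and every local Hermitian $O$, the function $\beta\mapsto M_\beta(O)$ is upper semicontinuous. The set of $\beta$ at which the chain is ergodic is a $G_\delta$ set.*

*Proof.* Let $\bar O_T=T^{-1}\int_0^TO(t)\,dt$, a quasilocal operator independent of $\beta$. By the spectral theorem, $\|\bar O_T\Omega\|\ge\|Q_0O\Omega\|$, with convergence as $T\to\infty$. Hence

$$M_\beta(O)=\inf_{T>0}\big[\omega_\beta(\bar O_T^2)-\omega_\beta(O)^2\big]$$

is an infimum of continuous functions. The ergodic set is the intersection of the open sets $\{\beta:M_\beta(O)<1/k\}$, over positive integers $k$ and a countable Hermitian basis of local observables. ∎

### B. Resonances controlled by a key

In Ref. [9], a block resonates with its mirror image at level $n$ when two flanking blocks happen to be in mirror-image states. The chain is localized when the resonance probabilities $p_n$ are summable. There $p_n=Z_n(2\beta)/Z_n(\beta)^2$, with $Z_n$ the partition function of a flanking block. This increases with $\beta>0$, so localization at one positive temperature forces localization at all higher ones.

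We use a single flanking *control block*. A compensating field cancels its influence on the mirror pair when it is in one chosen state, the *key*. Every other state detunes the pair. For nearly free control spins, the probability of the key is a monomial $r^k(1-r)^{\ell-k}$, where $r(\beta)$ is the probability that a spin points down. Up to binomial factors, these monomials are the Bernstein basis polynomials. By choosing many keys, one per level, we can therefore shape $\sum_np_n(\beta)$ almost at will.

### C. The resulting phase diagrams

Our chains have the same form as in Ref. [9]:

$$
H=\sum_{j\in\mathbb Z}\big(J_j\sigma^z_j\sigma^z_{j+1}+h^z_j\sigma^z_j+h^x_j\sigma^x_j\big). \tag{2}
$$

**Theorem 2.** *Let $f:\mathbb R\to[0,1]$ be upper semicontinuous. There is a chain (2), with all couplings nonzero and of modulus less than 2, such that the following hold at every $\beta$.*

*(a) For every local Hermitian $O$,*

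$$M_\beta(O)=f(\beta)\,g_O(\beta), \tag{3}$$

*where $g_O$ is continuous and $\inf_j g_{\sigma^z_j}(\beta)>0$. In particular, the chain is ergodic exactly where $f$ vanishes.*

*(b) The spectrum of $\mathcal L$ on $(\ker\mathcal L)^\perp$ is purely singular continuous.*

*(c) If $f(\beta)>0$, the von Neumann algebra of $\omega_\beta$ contains commuting, exactly conserved Hermitian operators $\tau_j$, $j\in\mathbb Z$, with $\tau_j^2=1$. Polynomials in the $\tau_j$, applied to $\Omega$, are dense in $\ker\mathcal L$. In the thermal norm $\|A\Omega\|$, the distance from $\tau_j$ to the operators supported within distance $d$ of $j$ tends to zero as $d\to\infty$, uniformly in $j$.*

Write $H_\Lambda$ for the open chain obtained by keeping the terms of $H$ inside $\Lambda$.

**Theorem 3.** *For the same chain there are intervals $\Lambda_n\uparrow\mathbb Z$, of lengths $L_n$, such that $H_{\Lambda_n}$ has simple spectrum for large $n$ and its thermal energy density converges to a continuous, strictly decreasing function $e(\beta)$.*

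*Fix $\beta$. Let $W_n$ be any energy windows, of width bounded below, lying within $\mathcal O(\sqrt{L_n})$ of the thermal energy of $H_{\Lambda_n}$. Draw an eigenstate uniformly from $W_n$. As $n\to\infty$:*

*(a) The eigenstate expectation value of a local Hermitian $O$ has mean tending to $\omega_\beta(O)$ and variance tending to $M_\beta(O)$. Thus the weak ETH holds exactly where $f$ vanishes.*

*(b) The mean entanglement entropy of a fixed interval $I$ tends to the thermal entropy of $I$ if $f(\beta)=0$. If $f(\beta)>0$, its upper limit is bounded independently of $I$.*

*(c) In either phase, the windows contain a sequence of eigenstates converging locally to $\omega_\beta$. They also contain a sequence in which $\langle\sigma^z_0\rangle$ stays at least $1/3$ away from its thermal value.*

If $G=\bigcap_{k\ge1}V_k$ with $V_k$ open, then $f=\sum_k2^{-k}\mathbf 1_{\mathbb R\setminus V_k}$ is upper semicontinuous and vanishes exactly on $G$. Theorems 1 and 2 therefore give the classification.

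**Corollary.** *A subset of $\mathbb R$ is the ergodic set of a bounded finite-range spin chain if and only if it is a $G_\delta$ set.*

For example, $f=\min\{1,(|\beta|-\beta_c)_+^\nu\}$ gives conventional mobility edges at the energy densities $e(\pm\beta_c)$. The middle of the spectrum is thermal, both ends are localized, and the memory vanishes with any chosen exponent $\nu>0$. The indicator function of a closed set gives a chain localized exactly on that set, which may have infinitely many components or be a Cantor set. Thomae's function gives a chain that is thermal exactly at irrational $\beta$. No chain is ergodic exactly at rational $\beta$, because $\mathbb Q$ is not a $G_\delta$ set.

## III. The solvable model

In this section, we construct $H$ as a limit of finite Hamiltonians $H_n$ on intervals $\Lambda_n$. Constants in $\mathcal O(\cdot)$ may depend on $\beta$ and are locally bounded in it.

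### A. The building blocks

A *block* is a Hamiltonian of the form (2) on a finite interval. Let $|\cdot|_*$ be the sum of the moduli of its couplings, which bounds its operator norm. A block with eigenvalues $E_b$ and eigenvectors $|b\rangle$ is *regular* if:

- **(R1)** The differences $E_b-E_c$, $b\ne c$, are nonzero and pairwise distinct. Equivalently, $E_b+E_c$ determines the unordered pair $\{b,c\}$.
- **(R2)** At each end site, the elements $\langle b|\sigma^z|b\rangle$ are pairwise distinct, and $\langle b|\sigma^z|c\rangle\neq0$ for $b\ne c$.
- **(R3)** No coupling vanishes.

Conditions of this type are assumed to be generic in Ref. [9]. We prove this in Appendix A.

**Lemma 1.** *For each length, the regular blocks form an open dense set.*

We start from the regular block $H_1=\sigma_0^z+\sigma_0^x$ on $\Lambda_1=\{0\}$. The control block $C_n$ of level $n$ has $\ell_n$ sites and the ideal Hamiltonian

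$$K_n=h_n\sum_{j\in C_n}\sigma^z_j,\qquad h_n=\begin{cases}1,&n\text{ odd},\\ \sqrt2,&n\text{ even}.\end{cases}$$

The two incommensurate fields are needed only in Appendix B. We label the $\sigma^z$ basis by bitstrings, with bit 1 for spin down. The key $w_n$ is a bitstring with $k_n$ ones, and its Gibbs probability is

$$p_n(\beta)=r_n^{k_n}(1-r_n)^{\ell_n-k_n},\qquad r_n=(1+e^{-2\beta h_n})^{-1}. \tag{4}$$

### B. Choice of the keys

**Lemma 2.** *The keys can be chosen, with $1\le \ell_n\le n$, so that*

$$P_n(\beta):=\prod_{k<n}\Big(1-\frac{p_k(\beta)}2\Big)\longrightarrow f(\beta)\,e^{u(\beta)} \tag{5}$$

*for a continuous real function $u$. In particular, $\sum_np_n(\beta)<\infty$ if and only if $f(\beta)>0$.*

*Proof.* The function $\phi=-\ln f$ is lower semicontinuous, with values in $[0,\infty]$. It is the increasing limit, as $s\to\infty$, of

$$\chi_s(\beta)\inf_{\beta'}\big[\min\{\phi(\beta'),s\}+s|\beta-\beta'|\big],$$

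where $\chi_s\uparrow1$ are continuous cutoffs of compact support. Hence $\phi=\sum_{s\ge1}\phi_s$, with each $\phi_s\ge0$ continuous and compactly supported. In the variable $r=(1+e^{-2\beta})^{-1}$, each $\phi_s$ extends to a continuous function $\psi_s$ on $[0,1]$.

Fix $s$ and a length $\ell$. For each $0\le k\le \ell$, take $\lfloor2\binom \ell k\psi_s(k/\ell)\rfloor$ keys of length $\ell$ with $k$ ones, allowing repetitions. On $|\beta|\le s$ we have $\max\{r,1-r\}\le\theta_s<1$. The probabilities $p$ of these keys, at field 1, therefore satisfy

$$\Big|\sum\frac p2-\sum_{k=0}^\ell\binom \ell k\psi_s(k/\ell)\,r^k(1-r)^{\ell-k}\Big|\le(\ell+1)\theta_s^\ell.$$

By Bernstein's theorem, the second sum converges uniformly to $\psi_s$ as $\ell\to\infty$. Also $p/2\le-\ln(1-p/2)\le(1+\theta_s^\ell)\,p/2$. We can thus fix $\ell$ so large that $B_s:=-\sum\ln(1-p/2)$ is within $2^{-s}$ of $\phi_s$ on $|\beta|\le s$. Then $\sum_s(B_s-\phi_s)$ converges locally uniformly.

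List the keys for $s=1,2,\dots$ in order. Give each one the first odd level that exceeds all levels used so far and is at least its length. At every remaining level, take $\ell_n=n$ and the all-zero key. These remaining levels contribute a locally uniformly convergent series. Hence $-\sum_n\ln(1-p_n/2)$ equals $\phi$ plus a continuous function. ∎

### C. The iteration step

The interval $\Lambda_{n+1}$ consists of $C_n$, then $\Lambda_n$, then a mirror copy $\widetilde\Lambda_n$. They run from left to right for odd $n$ and from right to left for even $n$. Thus $\Lambda_n\uparrow\mathbb Z$, $L_{n+1}=2L_n+\ell_n$, and $2^{n-1}\le L_n\le2^{n+1}$.

The eigenvectors $|b\rangle_n$ of $H_n$, with energies $E_n(b)$, are labeled recursively by bitstrings on $\Lambda_n$. The decoupled Hamiltonian

$$H_n^0=K_n+H_n+\widetilde H_n$$

has product eigenvectors $|a,b,c\rangle$ and energies $E^0_n(a,b,c)$. We regard $x=(a,b,c)$ as a bitstring on $\Lambda_{n+1}$, with $c$ written in mirror order. Define the unitary

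$$
G_n|a,b,c\rangle=\begin{cases}|a,b,c\rangle,&a\ne w_n\text{ or }b=c,\\[2pt] \frac1{\sqrt2}\big(|a,b,c\rangle\pm|a,c,b\rangle\big),&a=w_n\text{ and }b\ne c,\end{cases} \tag{6}
$$

with the plus sign when $b<c$ as binary numbers.

**Lemma 3.** *If $H_n$ is regular and $\epsilon_n>0$, there is a regular block $H_{n+1}$ with eigenvectors $|x\rangle_{n+1}=U_n|a,b,c\rangle$ such that*

$$|H_{n+1}-H^0_n|_*\le\epsilon_n,\qquad\|U_n-G_n\|\le\epsilon_n,\qquad|E_{n+1}(x)-E_n^0(x)|\le\epsilon_n. \tag{7}$$

*Proof.* First shift the longitudinal fields of $K_n$ slightly, so that no energy difference between two distinct bitstrings equals a difference of eigenvalues of $H_n+\widetilde H_n$, zero included. This only excludes finitely many hyperplanes.

By Lemma 1, a much smaller change then gives a regular block $K$ with the same property. Its eigenvectors $|a\rangle$ are as close to the bitstring states as we wish. By (R1), the only degeneracies of $K+H_n+\widetilde H_n$ are the pairs $\{|a,b,c\rangle,|a,c,b\rangle\}$ with $b\ne c$.

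Let $i\in C_n$ and $j\in\Lambda_n$ be adjacent, let $d$ be the end of $\Lambda_n$ next to its mirror site $\tilde d$, and put $m_a=\langle a|\sigma^z_i|a\rangle$. We add $\gamma V$, where

$$V=(\sigma^z_i-m_{w_n})\,\sigma^z_j+\alpha\,\sigma^z_d\sigma^z_{\tilde d}. \tag{8}$$

This consists of two Ising bonds and a longitudinal field. On a degenerate pair, the difference of the diagonal elements of $V$ and its off-diagonal element are, respectively,

$$(m_a-m_{w_n})\big(\langle b|\sigma^z_j|b\rangle-\langle c|\sigma^z_j|c\rangle\big)\qquad\text{and}\qquad\alpha\,|\langle b|\sigma^z_d|c\rangle|^2 .$$

By (R2), the second is nonzero for $\alpha>0$, and the first vanishes exactly when $a=w_n$. For $a=w_n$, the eigenvectors of this $2\times2$ matrix are therefore the even and odd combinations. For $a\ne w_n$, they tend to the product states as $\alpha\to0$.

Fix a small $\alpha>0$. Since first-order perturbation theory splits every pair, the spectrum is simple for small $\gamma>0$, and the eigenvectors tend to those just found as $\gamma\to0$ [19]. Fix $\gamma$ so that (7) holds with room to spare. A last, still smaller perturbation makes the block regular, again by Lemma 1. ∎

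### D. Error bounds and the infinite system

Let $\delta_n$ be the smallest distance between two distinct Bohr frequencies $E_n(b)-E_n(c)$, zero included. By recurrence in finite dimension, we can choose a time $t_n$ with

$$t_n\ge\max\{n,\,n/\delta_n\},\qquad\|e^{it_nH_n}-1\|\le1/n. \tag{9}$$

Starting from $\epsilon_0=1/10$, we apply Lemma 3 with

$$\epsilon_n=\min\Big\{\frac{\epsilon_{n-1}}4,\ \frac{e^{-nL_{n+1}}}{t_n},\ \frac14\min|\text{couplings of }H_n|\Big\}. \tag{10}$$

Put $\eta_n=\sum_{k\ge n}\epsilon_k\le\frac43\epsilon_n$. Then $\eta_1\le1/30$, $t_n\eta_n\to0$, and $\eta_n/\delta_n\to0$. Each coupling converges to a nonzero limit of modulus less than 2, and these limits define $H$. Also $\|H_n\|\le6L_n$.

Unfolding the recursion partitions $\mathbb Z$ into *$n$-tiles*, which are possibly reflected copies of $\Lambda_n$, and control blocks of levels at least $n$. Each $n$-tile lies in an $(n+1)$-tile, which has its own control block of level $n$. By (7), the terms of $H$ touching an $n$-tile differ from the corresponding copy of $H_n$ by at most $\eta_n$ in $|\cdot|_*$. Likewise, those touching an $(n+1)$-tile differ from $H_n^0$ by at most $\eta_n$. The following estimates therefore hold for every tile, although we write them for $\Lambda_n$.

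For $O$ supported in $\Lambda_n$ with $\|O\|\le1$, Duhamel's formula gives

$$\|O(t)-e^{itH_n}Oe^{-itH_n}\|\le2|t|\eta_n. \tag{11}$$

If $\rho$ and $\rho'$ are Gibbs states of Hamiltonians that differ by $V$, Pinsker's inequality gives

$$\|\rho-\rho'\|_1^2\le S(\rho\|\rho')+S(\rho'\|\rho)\le|\beta|\,\|V\|\,\|\rho-\rho'\|_1 .$$

Let $\rho_n$ be the Gibbs state of $H_n$. Let $q_n$ and $q_n^0$ be the Gibbs weights of $H_n$ and $H_n^0$. It follows that

$$\big\|\omega_\beta|_{\Lambda_n}-\rho_n\big\|_1\le|\beta|\eta_n,\qquad\sum_x|q_{n+1}(x)-q^0_n(x)|\le|\beta|\epsilon_n. \tag{12}$$

Similarly, the probability in $\omega_\beta$ that a control block of level $n$ shows its key is at most $p_n+|\beta|\eta_n$.

## IV. Dynamics of the infinite chain

In this section, we prove Theorem 2. Throughout, $O$ is local and Hermitian, $\|O\|\le1$, and $n$ is large enough that $O$ is supported in $\Lambda_n$.

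### A. Evolution of the fluctuations in $n$

Write $O_n(b)={}_n\langle b|O|b\rangle_n$, and let $v_n(O)$ be its variance under $q_n$. Let $s_n$ be the involution on labels that sends $(w_n,b,c)$ to $(w_n,c,b)$ and fixes labels with $a\ne w_n$. Let $A_n=(1+s_n)/2$ act on functions of labels.

Since $O$ acts trivially on the mirror copy, the cross terms in (6) vanish. Hence

$$|O_{n+1}-A_nO_n|\le2\epsilon_n,\qquad A_nO_n(a,b,c)=\begin{cases}O_n(b),&a\ne w_n,\\ \frac12[O_n(b)+O_n(c)],&a=w_n.\end{cases} \tag{13}$$

Under $q_n^0$, the labels $a,b,c$ are independent, and $b$ and $c$ both have law $q_n$. The two branches have the same mean, and the second has half the variance. With (12), we recover the recursion of Ref. [9], now with the probabilities (4):

$$v_{n+1}(O)=\Big(1-\frac{p_n}2\Big)v_n(O)+\mathcal O(\epsilon_n). \tag{14}$$

Since $P_{n+1}\ge2^{-n}$ and $\sum_n2^n\epsilon_n<\infty$, the continuous functions $v_n(O)/P_n$ converge locally uniformly in $\beta$. By Lemma 2,

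$$\lim_nv_n(O)=f\,g_O,\qquad g_O:=e^{u}\lim_n\frac{v_n(O)}{P_n}, \tag{15}$$

and $g_O$ is continuous.

We now bound $g_{\sigma_j^z}$ from below. The diagonal elements of $\sigma^z_j$ span a range of $\sqrt2$ in $H_1$, and a range of 2 in an ideal control block. Taking $a\ne w_n$ in (13) shows that each step reduces the range by at most $4\epsilon_n$, in either half. The range thus always exceeds 1. Therefore $v_n^-:=\min_{j\in\Lambda_n}v_n(\sigma^z_j)$ satisfies

$$v_n^-\ge\tfrac12\min q_n\ge\tfrac12\,2^{-L_n}e^{-12|\beta|L_n}. \tag{16}$$

Equation (14) applies to sites in both halves. A new control spin has variance at least $v_*-\mathcal O(\epsilon_n)$, where $v_*=\operatorname{sech}^2(\sqrt2\beta)$. Hence

$$\frac{v_{n+1}^-}{P_{n+1}}\ge\min\Big\{\frac{v_n^-}{P_n},v_*\Big\}-\mathcal O(2^n\epsilon_n).$$

For $n\ge r$, this gives $v_n^-/P_n\ge\min\{v_r^-,v_*\}-\mathcal O(2^r\epsilon_r)$. By (10) and (16), the right side is positive once $r$ is large enough, depending on $\beta$. Thus $\inf_jg_{\sigma^z_j}(\beta)>0$.

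### B. Long-time averages and singular continuity

For real $\lambda$, put

$$O^\lambda_n=\frac1{t_n}\int_0^{t_n}e^{-i\lambda t}O(t)\,dt .$$

Since $t_n\to\infty$, the mean ergodic theorem gives $O_n^\lambda\Omega\to Q_\lambda O\Omega$. By (11), $O^\lambda_n$ is within $t_n\eta_n\to0$ of the operator on $\Lambda_n$ with matrix elements

$$O_{bc}\,\frac{e^{iy}-1}{iy},\qquad y=t_n\big(E_n(b)-E_n(c)-\lambda\big).$$

By (12), uniformly bounded operators $B$ on $\Lambda_n$ satisfy $\|B\Omega\|^2=\sum_{b,c}q_n(c)|B_{bc}|^2+o(1)$. For $B=O$, this sum is at most 1. By (9), the elements whose frequency is at least $\delta_n/2$ from $\lambda$ thus contribute at most $16/n^2$ to the sum for the averaged operator.

For $\lambda=0$, only the diagonal part $D_n(O)=\sum_bO_n(b)\,|b\rangle_n\langle b|$ remains, so

$$D_n(O)\Omega\to Q_0O\Omega,\qquad M_\beta(O)=\lim_nv_n(O). \tag{17}$$

Together with Sec. IV A, this proves Theorem 2(a).

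Now let $\lambda\ne0$. The $2^{L_n}$ eigenvalues lie in an interval of length $12L_n$, so $\delta_n\to0$. For large $n$, at most one Bohr frequency is closer than $\delta_n/2$ to $\lambda$, and it is nonzero. By (R1), it belongs to a single pair $(b,c)$. Hence $\|Q_\lambda O\Omega\|^2\le\liminf_n\max q_n$.

This bound is zero, because $\max q_{n+1}\le e^{2|\beta|\epsilon_n}\theta\max q_n$ with $\theta=(1+e^{-2\sqrt2|\beta|})^{-1}<1$. Thus $\mathcal L$ has no nonzero eigenvalue.

Finally, (9) and (11) give $\|O(t_n)-O\|\to0$, so $e^{it_n\mathcal L}\to1$ strongly. On the absolutely continuous subspace, $e^{it\mathcal L}\to0$ weakly by the Riemann–Lebesgue lemma. That subspace is therefore trivial, which proves Theorem 2(b).

### C. Integrals of motion in the localized phase

Suppose $f(\beta)>0$, so that $\sum_kp_k<\infty$. Let $F$ be a function of the label of an $r$-tile, with $|F|\le1$. For $n\ge r$, let $F^{[n]}$ be the operator that is diagonal in the eigenbasis of the enclosing $n$-tile, with eigenvalue $F$ evaluated on the restricted label. Then $F^{[k+1]}=U_kF^{[k]}U_k^\dagger$.

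Let $\Pi_k$ project onto the key in the control block of the enclosing $(k+1)$-tile. It commutes with $F^{[k]}$ and $G_k$, and $G_k$ is the identity on the range of $1-\Pi_k$. Hence

$$\|(F^{[k+1]}-F^{[k]})(1-\Pi_k)\|\le2\epsilon_k .$$

The $\Pi_k$ have disjoint supports. With $R=\prod_{k=r}^{n-1}(1-\Pi_k)$, summing over $k$ gives $\|(F^{[n]}-F^{[r]})R\|\le2\eta_r$. A union bound on $\omega_\beta(1-R)$ then yields

$$\|(F^{[n]}-F^{[r]})\Omega\|\le\kappa_r:=2\eta_r+2\Big[\sum_{k\ge r}(p_k+|\beta|\eta_k)\Big]^{1/2}, \tag{18}$$

and $\kappa_r\to0$. The same bound holds from any higher starting level, so $F^{[n]}\Omega$ is a Cauchy sequence. The operators are bounded and $\Omega$ is separating, so $F^{[n]}$ converges strongly. The limit is conserved by (11), and taking the limit respects products.

Define $\tau_j$ as the limit for $F=(-1)^{x_j}$. These are commuting conserved Hermitian involutions, and the limit of a general $F^{[n]}$ is the polynomial $F(\tau)$.

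If $j$ lies in an $r$-tile, (18) puts $\tau_j$ within $\kappa_r$ of an operator on that tile. Otherwise $j$ lies in a control block of some level $k\ge r$. Since $G_k$ commutes with $\sigma^z_j$, the operator $\tau_j$ is then within $2\epsilon_k+\kappa_{k+1}\le\kappa_r$ of $\sigma^z_j$. This proves uniform quasilocality.

For completeness of the $\tau_j$, apply (18) to $F=O_r$, for which $F^{[r]}=D_r(O)$. By (17), $O_r(\tau)\Omega\to Q_0O\Omega$. The vectors $Q_0O\Omega$ span a dense subspace of $\ker\mathcal L$, so Theorem 2(c) follows.

## V. The closed system

In this section, we prove Theorem 3. Since $\|H_{\Lambda_n}-H_n\|\le\eta_n=o(\delta_n)$, the spectrum of $H_{\Lambda_n}$ is simple for large $n$. Its eigenvectors are uniformly $o(1)$-close to those of $H_n$, and we give them the same labels.

### A. Equivalence of ensembles

Let $\bar E_n$ and $\mathcal V_n$ be the mean and variance of the energy under $q_n$. By (7) and (12),

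$$
\begin{aligned}
\bar E_{n+1}&=2\bar E_n-\ell_nh_n\tanh(\beta h_n)+\mathcal O(\epsilon_nL_{n+1}),\\
\mathcal V_{n+1}&=2\mathcal V_n+\ell_nh_n^2\operatorname{sech}^2(\beta h_n)+\mathcal O(\epsilon_nL_{n+1}^2).
\end{aligned} \tag{19}
$$

Thus $\bar E_n/L_n$ and $\mathcal V_n/L_n$ converge locally uniformly. For large $n$, the middle term in the second line exceeds the error, so $\mathcal V_n/2^n$ eventually increases and has a positive limit. Since $d\bar E_n/d\beta=-\mathcal V_n$, the limit $e(\beta)=\lim\bar E_n/L_n$ is continuously differentiable with $e'<0$.

Put $m=\lfloor n/4\rfloor$, and split $\Lambda_n$ into $m$-tiles and control blocks of levels $m,\dots,n-1$. Let $\mathcal E(x)$ be the sum of the energies of these pieces, using $H_m$ for the tiles and $K_k$ for the control blocks. Let $\mathbb P\propto e^{-\beta\mathcal E}$ be the resulting product distribution.

Let $\mathcal X$ be the set of labels whose $H_{\Lambda_n}$ eigenvalue lies in $W_n$, and let $\mathcal X^0=\{x:\mathcal E(x)\in W_n\}$. The following is proved in Appendix B.

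**Lemma 4.** *Let $\Gamma$ be a union of these pieces with at most $2^{2n/5}$ sites. For each configuration $y$ of $\Gamma$, each of the sets $\mathcal X$, $\mathcal X^0$, and $\mathcal X\cap\mathcal X^0$ contains $N_n\,\mathbb P(y)\,(1+o(1))$ labels extending $y$. Here $N_n>0$ is independent of $y$, and the error is uniform in $y$.*

In particular, the uniform distributions $\mu$ on $\mathcal X$ and $\mu^0$ on $\mathcal X^0$ are asymptotically equal in total variation. On $\Gamma$, both are asymptotically equal to $\mathbb P$. Moreover, every configuration of $\Gamma$ occurs in the window.

### B. Mobility edges

Take $\Gamma=\Lambda_m\cup C_m\cup\dots\cup C_{n-1}$. Iterating (13) gives

$$O_n=A_{n-1}\cdots A_mO_m+\mathcal O(\eta_m). \tag{20}$$

For $k\ge m$, the involution $s_k$ preserves $\mathcal E$, because it exchanges the labels of two copies of the same tile. It therefore preserves $\mu^0$. Hence $A_k$ is an orthogonal projection in $L^2(\mu^0)$ that fixes constants. It preserves means and does not increase variances. Lemma 4, (12), and (17) now give

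$$\mathbb E_\mu O_n\to\omega_\beta(O),\qquad\limsup_n\operatorname{Var}_\mu O_n\le\lim_mv_m(O)=M_\beta(O).$$

If $f(\beta)=0$, this proves Theorem 3(a).

If $f(\beta)>0$, the probability that any of $C_m,\dots,C_{n-1}$ shows its key is at most $\sum_{k\ge m}p_k+o(1)\to0$. Outside this event, (20) reduces to $O_n=O_m+\mathcal O(\eta_m)$. Hence $\operatorname{Var}_\mu O_n=v_m(O)+o(1)\to M_\beta(O)$, which completes the proof of Theorem 3(a).

### C. Entanglement

If $f(\beta)=0$, apply Theorem 3(a) to a basis of observables on $I$. The reduced density matrix of the sampled eigenstate converges in probability to $\omega_\beta|_I$, so its mean entropy converges to the thermal entropy.

Now let $f(\beta)>0$. Let $\bar S_n$ be the entanglement entropy across a single cut of $\Lambda_n$, averaged over $q_n$ and maximized over cuts. Consider the ideal eigenvectors (6). A product eigenvector has the entropy of the factor being cut, or zero. A resonant eigenvector has entropy $\ln2$ at the central cut, and zero at cuts in or next to the control block.

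For a cut inside either half, consider the side that does not contain the other half. Up to a pure factor, its state in a resonant eigenvector is the equal mixture of the reduced states of $b$ and $c$. Its entropy is at most their average entropy plus $\ln2$. Fannes' continuity inequality [20], with (7), (10), and (12), then gives

$$\bar S_{n+1}\le\bar S_n+p_n\ln2+\mathcal O(\sqrt{\epsilon_n}).$$

Thus $\sup_n\bar S_n<\infty$. By subadditivity, every interval in $\Lambda_m$ has mean entropy at most $2\sup_n\bar S_n$ under $q_m$.

As in Sec. V B, with probability tending to one, the reduced state on a fixed $I$ is within $o(1)$ of that of the level-$m$ eigenstate with the restricted label. The law of that label is $o(1)$-close to $q_m$. This proves Theorem 3(b).

### D. Scars and inverted scars

The idea, taken from Ref. [9], is to prescribe which resonances occur. Lemma 4 guarantees that the resulting states lie in the window.

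For a nonthermal state, take $O=\sigma_0^z$ and the same $\Gamma$ as above. Let no control block in $\Gamma$ show its key. The range of $O_m$ exceeds 1, so some label of $\Lambda_m$ has $|O_m-\omega_\beta(O)|\ge1/2$. By (20), the eigenstate retains this deviation up to $o(1)$.

For a thermal state, put $d=\lfloor n/8\rfloor$. Let $\Gamma$ contain all control blocks of levels at least $n-d$, each showing its key. In each of the $2^d$ tiles of level $n-d$, also include the images of $\Lambda_m$ and of $C_m,\dots,C_{n-d-1}$, with none of these control blocks showing its key. Then $|\Gamma|=\mathcal O(2^{3n/8})$, so Lemma 4 applies. Iterating (13),

$$O_n=2^{-d}\sum_{i=1}^{2^d}O_m(b_i)+\mathcal O(\eta_m),$$

where the $b_i$ are the labels of the images of $\Lambda_m$, which we are free to choose.

Enumerate the Pauli strings, and consider those among the first $d$ that are supported in $\Lambda_m$. Draw the $b_i$ independently from $q_m$. By Chebyshev's inequality, the probability that the average misses $\operatorname{Tr}\rho_mO$ by more than $2^{-d/4}$ for any of these strings is at most $d\,2^{-d/2}$. This is less than 1 for large $n$, so some choice works for all of them. The resulting eigenstates converge locally to $\omega_\beta$, which proves Theorem 3(c).

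## VI. Conclusion

We have classified the sets of temperatures at which a bounded finite-range spin chain can be ergodic. Upper semicontinuity of the memory is the only constraint, and the nearest-neighbor mixed-field Ising model already exhausts what it allows. The inverse freezing found in Ref. [9] is therefore a feature of one resonance condition. Locality alone restricts neither the orientation of mobility edges, nor their number, nor the exponent with which the memory vanishes.

Our chains share the main limitation of Ref. [9]. They contain arbitrarily weak bonds, for which we give no explicit lower bound, and increasingly accurate mirror symmetries. We claim no stability under generic perturbations, so there is no conflict with the bubble argument for generic systems [8]. The thermal phase satisfies only the weak ETH and relaxes only in time average. The integrals of motion are shown to be quasilocal only in the thermal norm. Which phase diagrams survive when the couplings are bounded below, or when stability is required, remains open.

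## Appendix A: Regular blocks are generic

Here we prove Lemma 1. Call a block *right-regular* if it satisfies (R1), and (R2) at its right end. This is an open condition. We first construct a right-regular block of each length by adding one spin at a time. A similar induction, for (R1) and the diagonal elements, appears in Ref. [21].

The single spin $\sigma^z+\sigma^x$ is right-regular. Given a right-regular block of length $L$, choose real eigenvectors and put $z_{bc}=\langle b|\sigma^z_L|c\rangle$. Add a spin with Hamiltonian $h(\sigma^z+\sigma^x)/\sqrt2$, where $h$ exceeds the spectral width of the block. Its levels are $sh$ with $s=\pm1$. In its eigenbasis, $\sigma^z$ has diagonal elements $s/\sqrt2$ and off-diagonal element $1/\sqrt2$. Couple it by $\lambda\sigma^z_L\sigma^z_{L+1}$.

At $\lambda=0$, the spectrum is simple. The only coincidences of pair sums are between $\{(b,+),(c,-)\}$ and $\{(b,-),(c,+)\}$ with $b\ne c$. They split at first order by $\sqrt2\lambda(z_{bb}-z_{cc})\ne0$, which gives (R1).

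For $b\ne c$, put $\nu=E_b-E_c$, so that $0<|\nu|<h$. First-order perturbation theory gives the following matrix elements between the perturbed eigenvectors:

$$
\begin{aligned}
\langle b,s|\sigma^z_{L+1}|b,s\rangle&=\frac s{\sqrt2}+\frac{\lambda s\,z_{bb}}{2h}+\mathcal O(\lambda^2),\\
\langle b,-s|\sigma^z_{L+1}|b,s\rangle&=\frac1{\sqrt2}+\mathcal O(\lambda),\\
\langle c,s|\sigma^z_{L+1}|b,s\rangle&=\frac{2\lambda sh\,z_{bc}}{4h^2-\nu^2}+\mathcal O(\lambda^2),\\
\langle c,-s|\sigma^z_{L+1}|b,s\rangle&=\frac{2\lambda h\,z_{bc}}{\nu(\nu+2sh)}+\mathcal O(\lambda^2).
\end{aligned}
$$

For small $\lambda\ne0$, the diagonal elements are distinct and the others are nonzero. This completes the induction.

Now join any block to a right-regular one by a line segment. By Rellich's theorem, the eigenvalues and eigenvectors can be chosen real-analytic along the line [19]. The finitely many quantities that must be nonzero are analytic and do not vanish identically, so they have finitely many zeros on the segment. Right-regular blocks are therefore dense. Intersecting this open dense set with its reflection and with (R3) proves the lemma. ∎

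## Appendix B: Counting states in an energy window

Here we prove Lemma 4 by the Fourier method for local limit theorems [22]. By (7), the eigenvalue of $H_{\Lambda_n}$ with label $x$ differs from $\mathcal E(x)$ by at most

$$\xi_n=\eta_n+\sum_{k=m}^{n-1}2^{n-1-k}\epsilon_k .$$

By (10), $L_n\xi_n\to0$. As in (12), the thermal energy of $H_{\Lambda_n}$ then differs from the $\mathbb P$-mean of $\mathcal E$ by $o(1)$.

Write $x=(y,z)$ and $\mathcal E=\mathcal E_y+\mathcal E_z$, where $|\mathcal E_y|\le6|\Gamma|=o(2^{n/2})$. Under $\mathbb P$, the energy $\mathcal E_z$ is a sum of independent terms of size $\mathcal O(2^m)$. It includes at least half of the $2^{n-m}$ tiles. Let $a$ be its mean and $\varsigma^2$ its variance. By (19), $\varsigma^2$ is of order $2^n$.

Let $\varphi(t)$ be the characteristic function of $\mathcal E_z-a$. The Lindeberg central limit theorem gives $\varphi(t/\varsigma)\to e^{-t^2/2}$. We need two further bounds.

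First let $|t|\le\pi/(12L_m)$. If $E$ and $E'$ are independent energies of one tile, then $|t(E-E')|\le\pi$, and so

$$\mathbb E\cos t(E-E')\le1-\frac{4t^2\mathcal V_m}{\pi^2}.$$

Multiplying over the tiles gives $|\varphi(t)|\le e^{-ct^2\varsigma^2}$ for some $c>0$.

Next let $\pi/(12L_m)\le|t|\le t_*$, with $t_*$ fixed. A control spin in field $h$ contributes the factor $1-\operatorname{sech}^2(\beta h)\sin^2(ht)$ to $|\varphi|^2$. Outside $\Gamma$, levels $m$ and $m+1$ supply at least $2^{n-m-3}$ control spins in each of the fields 1 and $\sqrt2$. Since $\sqrt2$ is irrational, $\sin^2t+\sin^2(\sqrt2t)\ge c't^2$ on $|t|\le t_*$. Hence

$$|\varphi(t)|\le\exp(-c''2^{n-3m})\le\exp(-c''2^{n/4}).$$

Let $\psi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence now give, uniformly in real $w$,

$$\sqrt{2\pi}\,\varsigma\;\mathbb E\,\psi(\mathcal E_z-w)=e^{-(w-a)^2/2\varsigma^2}\int\psi+o(1). \tag{B1}$$

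Every compactly supported Riemann-integrable function lies between two such functions with arbitrarily close integrals [22]. Thus (B1) holds for these functions too.

Fix $u_1<u_2$, take $E\in W_n$, and put $\psi(u)=e^{\beta u}\mathbf 1_{[u_1,u_2]}(u)$. Let $Z$ be the partition function of the pieces outside $\Gamma$. Then

$$\#\{z:\mathcal E(y,z)-E\in[u_1,u_2]\}=Z\,e^{\beta(E-\mathcal E_y)}\;\mathbb E\,\psi\big(\mathcal E_z-(E-\mathcal E_y)\big).$$

Here $(E-a)/\varsigma$ is bounded and $\mathcal E_y/\varsigma\to0$ uniformly. By (B1), the count equals

$$e^{-\beta\mathcal E_y}\,\frac{Ze^{\beta E}\,e^{-(E-a)^2/2\varsigma^2}}{\sqrt{2\pi}\,\varsigma}\,\Big(\int_{u_1}^{u_2}e^{\beta u}\,du+o(1)\Big), \tag{B2}$$

uniformly in $y$ and $E$. The leading term depends on $y$ only through $e^{-\beta\mathcal E_y}\propto\mathbb P(y)$.

Let $\Delta>0$ be a lower bound on the widths of the windows. Split $W_n$ into intervals of width between $\Delta$ and $2\Delta$. Since $\xi_n\to0$, each of the three counts in Lemma 4, restricted to one interval, lies between the counts for $\mathcal E$ with that interval shrunk and enlarged by any fixed small amount. Apply (B2) to a finite net of widths, and let that amount tend to zero. This gives the same leading term for all three counts, with a uniform relative error $o(1)$. Summing over the intervals proves the lemma; labels near the dividing points contribute a vanishing fraction by the same bounds. ∎

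## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[4] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[5] D. S. Borgnia *et al.*, arXiv:2612.43760.

[6] A. Elgart and A. Klein, arXiv:2602.01441.

[7] C. Yin, R. Nandkishore, and A. Lucas, Phys. Rev. Lett. **133**, 137101 (2024).

[8] W. De Roeck, F. Huveneers, M. Müller, and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[9] Y.-T. Tu, Z.-J. Li, and S. Das Sarma, arXiv:2608.00157.

[10] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994).

[11] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).

[12] P. R. Halmos, Ann. Math. **45**, 786 (1944); B. Simon, Ann. Math. **141**, 131 (1995).

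[13] O. Bratteli, G. A. Elliott, and R. H. Herman, Commun. Math. Phys. **74**, 281 (1980).

[14] T. Kucherenko and A. Quas, arXiv:2108.00451.

[15] H. Araki, Commun. Math. Phys. **44**, 1 (1975).

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Secs. 5.3 and 6.2.

[17] P. Mazur, Physica **43**, 533 (1969).

[18] J. Dereziński, V. Jakšić, and C.-A. Pillet, arXiv:2601.20373, Sec. 9.

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II.

[20] M. Fannes, Commun. Math. Phys. **31**, 291 (1973).

[21] N. Shiraishi, arXiv:2612.33816.

[22] C. Stone, Ann. Math. Stat. **36**, 546 (1965); L. Breiman, *Probability* (Addison-Wesley, 1968), Chap. 10.
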